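# Optimal rates and a necessary and sufficient error bound for chains of expansive Markov operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermer, Luke and Sturm proved Wasserstein convergence rates for random iterations of maps that are almost α-firmly nonexpansive in expectation. They assumed metric subregularity of a transport discrepancy and conjectured that this assumption is necessary. We remove compactness from their theorem, weaken its summability condition, and improve its rate to one that is optimal for polynomial gauges. We disprove the conjecture. In Hilbert spaces we replace their assumption by an error bound for the residual $W_1(\mu,\mu P)$. This bound is necessary for linear convergence, and it is sufficient up to a threshold of expansiveness that is sharp within an absolute factor. Invariant measures need not be unique, and the maps need not have a common fixed point.

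## 1. Setting and previous results

Let $G$ be a closed subset of a separable Hadamard space, and let $T$ be a jointly measurable random self-map of $G$. Iterating independent copies of $T$ gives a Markov chain $X_k$ with operator $P$. Two chains are *synchronous* if they use the same copies of $T$. Put
$$\psi(x,y)=d^2(Tx,x)+d^2(Ty,y)+d^2(Tx,Ty)+d^2(x,y)-d^2(Tx,y)-d^2(x,Ty).$$
This is nonnegative in Hadamard spaces [1, §2.3]. In a Hilbert space it equals $|(x-y)-(Tx-Ty)|^2$.

For $p=1,2$, let $\mathcal P_p$ be the probability measures on $G$ with finite $p$-th moment. Let $\mathcal I_p\subset\mathcal P_p$ be the invariant ones, and put $\Delta_p(\mu)=\inf_{\pi\in\mathcal I_p}W_p(\mu,\pi)$.

**Standing assumptions.** As in [1], $\mathcal I_2\ne\emptyset$, and for some $\varepsilon\in[0,1)$ and $\tau=(1-\alpha)/\alpha>0$,
$$\mathbb E\,d^2(Tx,Ty)+\tau\,\mathbb E\,\psi(x,y)\le(1+\varepsilon)\,d^2(x,y)\qquad(x,y\in G).\tag{F}$$
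Write $L=\sqrt{1+\varepsilon}$. Then $P$ is an $L$-Lipschitz self-map of the complete space $(\mathcal P_p,W_p)$ for $p=1,2$. In particular $P$ is Feller.

The *Markov transport discrepancy* is given by $\Psi(\mu)^2=\inf\mathbb E\,\psi(X,Y)$. The infimum is over $W_2$-optimal couplings $(X,Y)$, independent of $T$, of $\mu$ with members of $\mathcal I_2$. The subregularity assumption of [1] can be written as
$$\tau\Psi(\mu)^2\ge(1+\varepsilon)t^2-\theta(t)^2\qquad\text{whenever } t=\Delta_2(\mu)\le\bar t,\tag{S}$$
where $\theta$ is continuous, $\theta(0)=0$, and $0<\theta(t)<t$ on $(0,\bar t]$.

**Best previous results.** Write $\mu_k=\mu P^k$ and $t_k=\Delta_2(\mu_k)$.

- The main theorem of Hermer, Luke and Sturm [1] assumes (S), compact $G$ and continuous maps. It gives $t_{k+1}\le\theta(t_k)$. If $\sum_j\theta^{(j)}(t_0)<\infty$, it gives convergence to an invariant measure at rate $O(\sum_{j\ge k}\theta^{(j)}(t_0))$. Necessity of subregularity is conjectured in [1, §1] and posed as an open problem in [1, §3.2].
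- The version of Luke, Schultze and Grubmüller [4], for compact Euclidean sets, needs (F) only for $y$ in the supports of invariant measures. It drops summability for Fejér monotone sequences, as arise when $\varepsilon=0$. Otherwise it keeps the summability condition and the rate of [1].
- Necessity of subregularity is known for deterministic iterations [5] and for chains with common fixed points [3, 6].
- Without (S), convergence in distribution is known in Euclidean space when every individual map is averaged [2]. Luke [3] notes that this result does not directly apply when averagedness holds only in expectation.

General drift and contraction criteria, such as [7], give sufficient conditions that force a unique invariant measure.

## 2. New results

The first result contains the main theorem of [1].

**Theorem A.** Assume (S) and $t_0\le\bar t$. Neither compactness nor continuity is required.

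1. We have $t_{k+1}\le\theta(t_k)$ and $t_k\to0$. If $\sum_j t_j/\log(j+2)<\infty$, then $\mu_k$ converges to some $\pi\in\mathcal I_2$, and with an absolute constant $C$,
$$W_2(\mu_k,\pi)\le C\sum_{j\ge0}\frac{t_{k+j}}{\log(j+2)}.$$
2. This rate is optimal. For every $\gamma>1$ there is a chain on a compact subset of a Hilbert space that satisfies all hypotheses of [1], with $\theta^{(k)}(t_0)\asymp k^{-\gamma}$ and $W_2(\mu_k,\pi)\asymp k^{1-\gamma}/\log k$.

For nondecreasing $\theta$ we have $t_j\le\theta^{(j)}(t_0)$, the bound used in [1]. Thus, when $\theta^{(k)}(t_0)\asymp k^{-\gamma}$, the rate $k^{1-\gamma}$ of [1] improves to $k^{1-\gamma}/\log k$, and no further improvement is possible.

Our principal result dispenses with (S). Consider the error bound
$$\Delta_1(\mu)\le\kappa\,W_1(\mu,\mu P)\qquad(\mu\in\mathcal P_1).\tag{EB}$$
We compare it with linear convergence: there are $C<\infty$ and $c<1$ such that every $\mu\in\mathcal P_1$ has a limit $\mu\Pi\in\mathcal I_1$ with
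$$W_1(\mu P^k,\mu\Pi)\le Cc^k\Delta_1(\mu)\qquad(k\ge0).\tag{LC}$$
In (F) and (EB) we may always take $\tau\le1\le\kappa$.

**Theorem B.** Let $G$ be a closed subset of a separable Hilbert space, and let $\tau\le1$.

1. (LC) implies (EB) for some $\kappa$.
2. Suppose (EB) holds with $\kappa\ge1$, and $\varepsilon\le\tau/(100\kappa)^2$. Then (LC) holds. Moreover, for $X_0\sim\mu\in\mathcal P_2$,
$$W_2(\mu P^k,\mu\Pi)\le C\,(1+\|X_0\|_2)\exp\Big(-\frac{\tau k}{10^5\kappa^2}\Big),\tag{1}$$
where $C$ does not depend on $\mu$ or $k$.

In particular, (EB) and (LC) are equivalent when $\varepsilon=0$.

For $\varepsilon=0$ there is also a characterization of sublinear rates.

**Theorem C.** Let $G$ be a closed subset of a separable Hilbert space, of diameter $R<\infty$. Let $\varepsilon=0$ and $\tau\le1$. Then $\mu P^k$ converges in $W_2$ to an invariant measure $\mu\Pi$, uniformly in $\mu$, if and only if
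$$\Delta_2(\mu)\le\rho\big(W_2(\mu,\mu P)\big)\qquad\text{for all }\mu\tag{2}$$
for some nondecreasing $\rho$ with $\rho(0+)=0$. In that case, for $m\ge1$, $n\ge0$ and $k\ge(n+1)m$,
$$W_2^2(\mu P^k,\mu\Pi)\le128R\,\rho(R/\sqrt m)+R^2\Big(1-\frac{\tau}{2m}\Big)^n.\tag{3}$$
A uniform polynomial rate holds if and only if (2) holds with $\rho(r)=Cr^a$ for some $a>0$. If $G$ is compact, (2) always holds for some $\rho$, so convergence needs no subregularity assumption.

Section 6 disproves the conjecture of [1]. It also shows that the threshold in Theorem B cannot be raised to $10\tau/\kappa^2$, and that Theorems B and C fail in trees. We do not claim that (S) implies (EB).

## 3. Proof of Theorem A

### The upper bound

Let $\pi\in\mathcal I_2$ and put $e_k=W_2^2(\mu_k,\pi)-t_k^2\ge0$. Integrating (F) against an optimal coupling and using (S) gives
$$W_2^2(\mu_{k+1},\pi)\le(1+\varepsilon)e_k+\theta(t_k)^2.$$
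Taking the infimum over $\pi$ gives $t_{k+1}\le\theta(t_k)$. Hence $t_k\downarrow0$, by continuity of $\theta$. We also get
$$e_{k+1}\le2e_k+t_k^2-t_{k+1}^2,\qquad\text{so}\qquad e_{n+m}\le2^me_n+2^{m-1}(t_n^2-t_{n+m}^2).$$
Choose $\pi$ with $e_n$ arbitrarily small and apply the triangle inequality through $\pi$:
$$W_2(\mu_n,\mu_{n+m})\le2t_n+2^{(m-1)/2}(t_n^2-t_{n+m}^2)^{1/2}.\tag{4}$$

Let $K=2^i$ with $i\ge1$, and let $K\le l\le2K$. Split $[K,l]$ into $N\le3K/i$ intervals of length at most $\lceil i/2\rceil$. By (4), Cauchy–Schwarz and telescoping,
$$W_2(\mu_K,\mu_l)\le2Nt_K+K^{1/4}\sqrt N\,t_K\le C\frac{Kt_K}{i}\le C'\sum_{K/2\le j<K}\frac{t_j}{\log(j+2)}.$$
Also $W_2(\mu_0,\mu_2)\le4t_0$. Summing over $i$ shows that $(\mu_k)$ is Cauchy and proves the bound for $k=0$. The limit is invariant because $t_k\to0$. Restarting at $\mu_k$ gives the general bound. ∎

### Optimality

Fix $\gamma>1$, $\varepsilon=1/2$ and $\tau=1/7$. Put $s_k=k^{-\gamma}$ for $k\ge k_0$. We first choose $c>0$ small and then $k_0$ large. In this construction, $o(1)$ denotes quantities made uniformly small by these choices.

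**A sequence on the line.** Define
$$n_0=k_0,\qquad N_i=\lceil\log_{3/2}n_i\rceil,\qquad n_{i+1}=n_i+N_i,$$
$$g_i=cs_{n_i},\qquad p_0=0,\qquad p_{i+1}=p_i+g_i,\qquad m_i=(p_i+p_{i+1})/2.$$
Let $Z$ consist of the $p_i$ and their limit $p_\infty$. Set $a_{k_0}=m_0$ and
$$a_{n_i+l}=m_i+(m_{i+1}-m_i)(3/2)^{l-N_i}\qquad(1\le l\le N_i).$$
Both $d_k=d(a_k,Z)$ and $a_{k+1}-a_k$ lie in $[0,2cs_k]$. Moreover
$$p_\infty-a_k\asymp\sum_{j\ge k}\frac{s_j}{\log j}\asymp\frac{k^{1-\gamma}}{\log k}.\tag{5}$$

For $p\in Z$, put $e_k(p)=(a_k-p)^2-d_k^2$. We claim that
$$e_{k+1}(p)\le\tfrac32e_k(p)+s_k^2/k.\tag{6}$$
For $n_i\le k\le n_{i+1}$ we have $e_k(p)=\ell(a_k)$, where $\ell(a)=(a-p)^2-(a-p_{i+1})^2$ is affine and nonnegative on $[m_i,m_{i+1}]$.

If $n_i<k<n_{i+1}$, then $\ell(a_{k+1})=\frac32\ell(a_k)-\frac12\ell(m_i)$, which gives (6). If $k=n_i$, then $a_{k+1}-a_k\le g_i/k$, and $\ell$ is increasing only when $p=p_i-D$ with $D\ge0$. In that case $e_k(p)=D^2+Dg_i$, and the increase is at most
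$$2(D+g_i)g_i/k\le(2/k)e_k(p)+2c^2s_k^2/k.$$
This proves (6).

**The chain.** Work in $\mathbb R\times\mathbb R\times\ell^2$, with orthonormal vectors $v_k\in\ell^2$. Identify $Z$ with $Z\times\{0\}\times\{0\}$. For $\sigma=\pm1$ put
$$x_{k,\sigma}=(a_k,\ \sigma r_k,\ s_kv_k/4),\qquad r_k=\big(\tfrac{15}{16}s_k^2-d_k^2\big)^{1/2}.$$
Then $d(x_{k,\sigma},Z)=s_k$, and $G=Z\cup\{x_{k,\sigma}\}$ is compact.

Let $U$ be uniform on $[0,1]$ and let $\zeta$ be an independent fair sign. The map $T$ fixes $Z$ pointwise. It sends $x_{k,\sigma}$ to $x_{k+1,\zeta}$ if $U\le b_k$, and to $x_{k+1,-\sigma}$ otherwise. Every realization is continuous.

For $x=x_{k,\sigma}$, the ratio $\mathbb E|x-Tx|^2/s_k^2$ is affine in $b_k$ and equals $31/8-15b_k/8+o(1)$. We can therefore choose $b_k=1/5+o(1)$ so that
$$\tau\,\mathbb E|x-Tx|^2=\varepsilon s_k^2+s_k^2/k.\tag{7}$$

**Verification of (F).** Pairs in $Z$ are trivial. For $x=x_{k,\sigma}$ and $p\in Z$ we have $\psi=|x-Tx|^2$ and $|x-p|^2=e_k(p)+s_k^2$. So (F) follows from (6), (7) and the inequality $2s_k^2/k\le s_k^2-s_{k+1}^2$, which holds for large $k$ because $\gamma>1$.

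Now take distinct points $x=x_{k,\sigma}$ and $y=x_{j,\sigma'}$ with $k\le j$. Each moves by at most $3s_k$. If $a_j-a_k\ge100s_k$, then $\sqrt\psi\le0.06|x-y|$, which implies (F).

Otherwise $j-k=O_c(\log k)$, because each block $[n_i,n_{i+1}]$ near $k$ has length $O(\log k)$ and advances $a$ by at least $cs_k/2$. Hence $s_j/s_k=1+o(1)$. The quantity
$$s_k^{-2}\big(\tfrac32|x-y|^2-\mathbb E|Tx-Ty|^2-\tfrac17\mathbb E\psi\big)$$
is a sum of contributions from the three factors of the space.

- The first is at least $-O(c^2)$, since the difference of first coordinates changes by at most $2cs_k$.
- The second is $o(1)$ if $\sigma=\sigma'$. Otherwise it is $\frac{15}4(\frac32-\frac45-\frac{17}{35})+o(1)=\frac{45}{56}+o(1)$.
- The third is $0$ if $k=j$. Otherwise it is at least $\frac18(\frac32-1-\frac37)-o(1)=\frac1{112}-o(1)$.

Since $x\ne y$, the sum is positive. So (F) holds.

**Verification of (S).** The invariant measures are exactly those carried by $Z$. With $s(x)=d(x,Z)$ and $t=\Delta_2(\mu)$, we have $t^2=\int s^2\,d\mu$. By (7) and Jensen's inequality,
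$$\tau\Psi(\mu)^2=\int(\varepsilon s^2+s^{2+1/\gamma})\,d\mu\ge\varepsilon t^2+t^{2+1/\gamma}.$$
This is (S) with $\theta(t)=t\sqrt{1-t^{1/\gamma}}$, which is increasing near $0$ and has iterates of order $k^{-\gamma}$.

Started at $x_{k_0,1}$, the chain converges to $p_\infty$. Formula (5) gives the lower bound on the rate, and part 1 gives the upper bound. ∎

## 4. Proof of Theorem B

For part 1, choose $m$ with $Cc^m\le1/2$. Then $\Delta_1(\mu)\le W_1(\mu,\mu P^m)+\Delta_1(\mu)/2$. So (EB) holds with $\kappa=2\sum_{j<m}L^j$.

For part 2 we use the following estimate.

**Lemma.** Let $X_k,Y_k$ be synchronous square-integrable chains in a Hilbert space, and put $D_k=X_k-Y_k$. Then
$$\mathbb E|D_m|^2+\frac\tau m\max_{j\le m}\mathbb E|D_j-D_0|^2\le L^{2m}\,\mathbb E|D_0|^2.\tag{8}$$

*Proof.* Iterating (F) gives $\mathbb E|D_m|^2+\tau\sum_{k<m}\mathbb E|D_{k+1}-D_k|^2\le L^{2m}\mathbb E|D_0|^2$. Now apply Cauchy–Schwarz. ∎

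Set
$$M=\lceil25\kappa\rceil,\quad Q(z)=\frac1M\sum_{j<M}z^j,\quad A=Q(P),\quad\beta=0.081,\quad q=\Big(1-\frac\tau{8M}\Big)^{1/(2M)}.$$
Since $M\le26\kappa$, the bound on $\varepsilon$ gives
$$L^{2M}\le1+\frac{\tau}{8M}\le1.005,\qquad\frac{\kappa(1+L^M)}{M}\le\beta,\qquad3\beta L^M\le\frac14.$$
Constants $C$ below may depend on the chain.

### Step 1. The ergodic projection

This step follows the idea of Lin's uniform ergodic theorem [8]. By Kantorovich–Rubinstein duality,
$$W_1(\mu A,\mu AP)=\frac{W_1(\mu,\mu P^M)}M\le\frac{1+L^M}M\,\Delta_1(\mu).$$
So (EB) gives $\Delta_1(\mu A)\le\beta\Delta_1(\mu)$. Also $W_1(\mu,\mu A)\le(1+L^M)\Delta_1(\mu)$. Therefore $\mu A^n$ converges to some $\mu\Pi\in\mathcal I_1$, and
$$W_1(\mu A^n,\mu\Pi)\le3\beta^n\Delta_1(\mu)\qquad(n\ge0).\tag{9}$$

Put $\pi_x=\delta_x\Pi$, and $\Pi f(x)=\pi_xf$ for Lipschitz $f$. By (9), $A^nf(x)\to\Pi f(x)$ with error $O(\beta^n(1+|x|))$. Thus $\Pi f$ is continuous, $\mu(\Pi f)=(\mu\Pi)f$, and $P\Pi=\Pi P=\Pi$.

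Let $S$ be the closure of the union of the supports of the measures in $\mathcal I_1$. We claim that
$$|(A^n-\Pi)f(x)-(A^n-\Pi)f(y)|\le3\beta^n\operatorname{Lip}(f)\,|x-y|\qquad(x\in G,\ y\in S,\ n\ge0).\tag{10}$$
Let $\pi\in\mathcal I_1$ and $y\in\operatorname{supp}\pi$. Let $\nu$ be $\pi$ conditioned on a ball $B$ centred at $y$. The probability measure $\mu=\pi+\pi(B)(\delta_x-\nu)$ satisfies $\Delta_1(\mu)\le\pi(B)W_1(\delta_x,\nu)$. Apply (9) to $\mu$, divide by $\pi(B)$, and shrink $B$ to $y$. This gives (10) at $y$, and continuity extends it to $S$.

Call a set *absorbing* if a chain started at any of its points stays in it almost surely. Inequality (10) also applies to complex Lipschitz functions defined only on a closed absorbing set containing $x$ and $y$. Indeed, each $\operatorname{Re}(e^{i\phi}f)$ extends to $G$ with the same Lipschitz constant.

### Step 2. Classes

Put $g=d(\cdot,S)$. The function $Pg$ is continuous and nonnegative, and it has integral zero under every $\pi\in\mathcal I_1$. So it vanishes on $S$, and $S$ is absorbing. Consequently $Pg\le Lg$ and $P(g^2)\le L^2g^2$.

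Partition $S$ into *classes*, the level sets of $y\mapsto\pi_y$. They are closed. For bounded real Lipschitz $f$, put $h=\Pi f$. The function
$$\mathbb E\,(h(Ty)-h(y))^2=P(h^2)(y)-h(y)^2$$
is continuous and nonnegative, with integral zero under every invariant measure. So it vanishes on $S$. Using a countable measure-determining family of such $f$, we see that every class is absorbing. Hence $\pi_y$ is carried by the class of $y$.

### Step 3. Two contraction estimates

For synchronous chains we prove
$$\|X_k^x-X_k^y\|_2\le2q^k|x-y|\qquad(x,y\text{ in the same class}),\tag{11}$$
$$\|g(X_k^x)\|_2\le2q^kg(x)\qquad(x\in G).\tag{12}$$

Let $x\in G$ and $y\in S$. Put $s=|x-y|$, $D_k=X_k^x-X_k^y$ and $b=\max_{j\le M}\|D_j-D_0\|_2$. By (8),
$$b\ge s/2\quad\Longrightarrow\quad\mathbb E|D_M|^2\le q^{2M}s^2.\tag{13}$$

Suppose $x$ and $y$ lie in the same class. Apply (10) with $n=1$ to linear functionals. This gives $|M^{-1}\sum_{j<M}\mathbb ED_j|\le s/4$, so $b\ge s/2$ and (13) applies. Iterating, and using $(L/q)^M\le2$, proves (11).

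For (12), note that $\Pi g=0$. So (10) gives $Ag\le3\beta g$, and therefore $P^Mg\le L^MAg\le g/4$. Put $V=g(X_M^x)$, so that $V\le|D_M|$. If $b\ge s/2$, then (13) gives $\mathbb EV^2\le q^{2M}s^2$. If $b<s/2$, then
$$\mathbb EV^2\le\mathbb E\,V\big(s+|D_M-D_0|\big)\le\tfrac14s^2+\tfrac12L^Ms^2\le q^{2M}s^2.$$
Take the infimum over $y\in S$ and iterate to obtain (12).

### Step 4. Proof of (1)

Choose a measurable map $p:G\to S$ with $|x-p(x)|\le2g(x)$, using a dense sequence in $S$. Put $m_0=1+\|X_0\|_2$, and let $\nu$ be the law of $Y=p(X_k)$.

By (12), $W_2(\mu_k,\nu)\le Cq^km_0$. Comparison with a fixed member of $\mathcal I_2$ gives $\|Y\|_2\le CL^km_0$. Since $Y$ and $TY$ lie in the same class, (11) gives
$$W_2(\nu P^j,\nu P^{j+1})\le2q^j\|Y-TY\|_2\le Cq^jL^km_0.$$
Hence
$$W_2(\mu_{k+j},\mu_{k+j+1})\le C(L^jq^k+q^jL^k)\,m_0.$$
Take $j\in\{k,k+1\}$ and note that
$$Lq\le\exp\Big(\frac\varepsilon2-\frac\tau{16M^2}\Big)\le\exp\Big(-\frac{4\tau}{10^5\kappa^2}\Big).$$
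So $(\mu_k)$ converges in $W_2$ at the rate (1), to an invariant measure. The limit is $\mu\Pi$, because (9) gives $W_1(\mu_k,\mu\Pi)\le3\Delta_1(\mu_k)\to0$.

### Step 5. A spectral gap on $S$

The bound (LC) is proportional to $\Delta_1(\mu)$. To obtain it we must exclude almost periodic behaviour at arbitrarily small scales.

Let $\mathcal B$ be the space of Lipschitz functions $f:S\to\mathbb C$ with $\Pi f=0$, normed by $\operatorname{Lip}f$. It is a Banach space, since $|f(y)|\le\operatorname{Lip}(f)\,W_1(\delta_y,\pi_y)$. The operator $P$ acts boundedly on $\mathcal B$, and $\|A\|\le1/4$ by (10).

**Claim.** The spectral radius of $P$ on $\mathcal B$ is less than $1$.

Suppose not. Boundary points of the spectrum are approximate eigenvalues. So there are $\lambda$ with $|\lambda|\ge1$ and a sequence of functions $f\in\mathcal B$ with
$$\operatorname{Lip}f=1,\qquad\operatorname{Lip}(Pf-\lambda f)=o(1).$$
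We suppress the sequence index. All $o(1)$ terms refer to it and are uniform in the space variable. Since $\|A\|<1$, we have $\lambda\ne1$.

**(a) Reduction to one class.** Let $\ell$ be the supremum of the Lipschitz constants of $f$ on individual classes. For each fixed $k$ we have $\operatorname{Lip}(P^kf-\lambda^kf)=o(1)$, so (11) gives $\ell\le2q^k+o(1)$. Thus $\ell=o(1)$.

Choose $x\ne y$ in $S$ with $|f(x)-f(y)|\ge|x-y|/2$. Eventually they lie in different classes $K\ni x$ and $K'\ni y$. Put $s=\operatorname{dist}(K,K')$ and $\pi=\pi_x$. By (10) with $n=0$,
$$0<W_1(\pi_x,\pi_y)\le4s.$$
The function $w=d(\cdot,K')/s$ on $K$ therefore satisfies
$$w\ge1,\qquad\pi w\le4,\qquad Pw\le Lw.$$

Let $u:K\to\mathbb C$ satisfy $|u|\le w$ and $\operatorname{Lip}u\le1/s$. The function equal to $su$ on $K$ and to $0$ on $K'$ is $1$-Lipschitz. Applying (10) to it gives
$$|A^nu-\pi u|\le3\beta^nw\quad\text{on }K.\tag{14}$$

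Extend $f|_{K'}$ to a $2\ell$-Lipschitz function $\tilde f$ on $S$, and put $h=(f-\tilde f)/s$ on $K$. Both $f-\tilde f$ and $(P-\lambda)(f-\tilde f)$ vanish on $K'$. Their Lipschitz constants on $S$ are at most $1+2\ell$ and $o(1)$ respectively. Hence
$$|h|\le2w,\qquad|Ph-\lambda h|\le o(1)w,\qquad s\operatorname{Lip}h\le3\ell,\qquad|h(x)|\ge w(x)/3.$$
For each fixed $n$, the inequality $|\lambda|\ge1$ and (14) give
$$|h|\le A^n|h|+o(1)w\le\pi|h|+(6\beta^n+o(1))w.$$
Thus $|h|\le\pi|h|+o(1)w$. Evaluating at $x$ gives $\pi|h|\ge1/3-o(1)$.

Divide $h$ by $\pi|h|$, and then project its values onto the closed unit disc. The projection changes the function by at most $o(1)w$. The resulting function, still called $h$, satisfies
$$|h|\le1,\qquad\pi|h|\to1,\qquad s\operatorname{Lip}h\to0,\qquad|Ph-\lambda h|\le o(1)w.\tag{15}$$
Integration against $\pi$ gives $|\lambda|=1$. Since $\lambda\ne1$, it also gives $\pi h\to0$.

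**(b) The values of $h$ concentrate on roots of unity.** This is an approximate form of the classical Perron–Frobenius argument. For a stationary chain $Y_k$ with law $\pi$, (15) gives
$$\mathbb E|h(Y_1)-\lambda h(Y_0)|^2\le2-2\operatorname{Re}\,\pi(\overline{\lambda h}\,Ph)=o(1).$$
Fix $j\ge1$ with $\lambda^j$ so close to $1$ that $|Q(\lambda^j)|\ge1/2$. Then $\pi|P(h^j)-\lambda^jh^j|=o(1)$. Hence, for each fixed $n$,
$$\pi\big|A^n(h^j)-Q(\lambda^j)^nh^j\big|=o(1).$$
By (14), $A^n(h^j)$ is within $12\beta^n$ of a constant in $L^1(\pi)$. So $h^j$ is within $12(2\beta)^n+o(1)$ of a constant. As $n$ is arbitrary, this distance tends to $0$.

After multiplying $h$ by a constant of modulus one, we have $\pi|h^j-1|\to0$. It follows that $\lambda^j=1$, so $j\ge2$. Writing $\Gamma$ for the group of $j$-th roots of unity, we also have $\pi\,d(h,\Gamma)\to0$.

**(c) Synchronization gives a contradiction.** Let $r\le2$ be the least distance between distinct points of $\Gamma$, and put $\eta=r^2/80$. For $\omega\in\Gamma$ define
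$$B_\omega=\{z\in K:\ w(z)\le50,\ |h(z)-\omega|\le\eta\}.$$
The union of these sets has $\pi$-measure at least $0.92-o(1)$. Since $\pi h\to0$, eventually at least two of them are nonempty. Let $d_*$ be the infimum of distances between points in different sets $B_\omega$. Since $h$ is Lipschitz, $0<d_*<\infty$.

Fix $n$ with $300\beta^n\le\eta/50$ and $2Q(q)^n\le1/8$. Let $N$ be a random time, independent of the maps, with generating function $Q^n$. For $z\in B_\omega$, the variable $X=X_N^z$ has law $\delta_zA^n$. Apply (14) to $w$ and to $d(h,\Gamma)/2$:
$$\mathbb Ew(X)\le5,\qquad\mathbb E\,d(h(X),\Gamma)\le\eta/50+o(1).$$
By (15), $\mathbb E[\lambda^{-N}h(X)]=h(z)+o(1)$. Therefore
$$\mathbb E|h(X)-\lambda^N\omega|^2\le2-2\operatorname{Re}(\bar\omega h(z))+o(1)\le2\eta+o(1).$$
By Markov's inequality, the three events
$$w(X)>50,\qquad d(h(X),\Gamma)>\eta,\qquad|h(X)-\lambda^N\omega|\ge r/2$$
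have total probability at most $0.22+o(1)$. So eventually $X\in B_{\lambda^N\omega}$ with probability at least $3/4$.

Take $z\in B_\omega$ and $z'\in B_{\omega'}$ with $\omega\ne\omega'$ and $|z-z'|<2d_*$. Run them synchronously up to the same time $N$. By (11),
$$\mathbb E|X_N^z-X_N^{z'}|\le2Q(q)^n|z-z'|\le|z-z'|/8.$$
With probability at least $1/4$, the endpoints lie in $B_{\lambda^N\omega}$ and $B_{\lambda^N\omega'}$ and are at distance at most $|z-z'|/2<d_*$. This contradiction proves the Claim.

### Step 6. Proof of (LC)

Let $f$ be real and $1$-Lipschitz on $G$, and put $F_n=(P^n-\Pi)f=P^nF_0$. By (10), $F_0|_S$ lies in $\mathcal B$ and has norm at most $3$. The Claim gives $\operatorname{Lip}(F_n|_S)\le Cq_1^n$ for some $q_1\in(0,1)$.

Put $c_n=F_n-F_n\circ p$, with $p$ as in Step 4. Then $|c_0|\le6g$ by (10), and
$$c_n(x)-Pc_{n-1}(x)=\mathbb E\big[F_{n-1}(p(Tx))-F_{n-1}(Tp(x))\big].$$
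Both arguments on the right lie in $S$, and $\mathbb E|p(Tx)-Tp(x)|\le4Lg(x)$. Hence $|c_n|\le P|c_{n-1}|+Cq_1^ng$.

Fix $c$ with $\max(q,q_1)<c<1$. Using (12) we obtain $|c_n|\le Cc^ng$. Consequently
$$|F_n(x)-F_n(y)|\le Cc^n|x-y|\qquad(x\in G,\ y\in S).$$
Integrate this against a coupling of $\mu$ with $\pi\in\mathcal I_1$, and use $\pi F_n=0$. Taking the infimum over couplings and $\pi$, and the supremum over $f$, gives (LC). ∎

## 5. Proof of Theorem C

**Necessity.** Suppose $W_2(\mu P^k,\mu\Pi)\le u_k$ for all $\mu$, with $u_k\to0$. Since $P$ is nonexpansive, (2) holds with $\rho(r)=\inf_k(kr+u_k)$. If $u_k=O(k^{-b})$, then $\rho(r)=O(r^{b/(1+b)})$.

**Sufficiency.** Assume (2). Put $A_m=m^{-1}\sum_{j<m}P^j$ and $\eta=\rho(R/\sqrt m)$. The measures $\mu A_m$ and $\mu A_mP$ share mass at least $1-1/m$. So $\Delta_2(\mu A_m)\le\eta$.

As $l\to\infty$, $\mu A_mA_l-\mu A_l\to0$ in total variation. Thus, for every invariant $\pi$,
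$$\limsup_lW_2(\mu A_l,\pi)\le W_2(\mu A_m,\pi).$$
Since $m$ is arbitrary, $(\mu A_l)$ is Cauchy. Its limit $\mu\Pi$ is invariant and satisfies $W_2(\mu A_m,\mu\Pi)\le2\eta$.

We may assume $\eta\le R$, since otherwise (3) is trivial. Place the origin in $G$, and let $H(x)$ be the mean of $\delta_x\Pi$. As the uniform limit of $A_l\mathrm{Id}$, the map $H$ is $1$-Lipschitz and satisfies
$$|H|\le R,\qquad PH=H,\qquad|A_m\mathrm{Id}-H|\le2\eta.$$
The martingale $H(X_k)$ converges in $L^2$ to a variable $H_\infty$, whose law is the image of $\mu\Pi$ under $H$. Since $\mathbb E|H(X_k)|^2$ is nondecreasing,
$$\mathbb E|H_\infty-H(X_m)|^2=(\mu\Pi-\mu P^m)|H|^2\le(\mu\Pi-\mu A_m)|H|^2\le4R\eta.$$
By gluing, there is a coupling $(X_0',Y_0)$ of $\mu P^m$ and $\mu\Pi$ with $\|H(X'_0)-H(Y_0)\|_2\le2\sqrt{R\eta}$.

Run this pair synchronously with fresh maps. The stationary martingale $H(Y_k)$ is constant in $k$, and $\|H(X'_k)-H(X'_0)\|_2\le2\sqrt{R\eta}$. Therefore
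$$\|A_m\mathrm{Id}(X_k')-A_m\mathrm{Id}(Y_k)\|_2\le4\sqrt{R\eta}+4\eta\le8\sqrt{R\eta}.$$
Put $D_k=X_k'-Y_k$ and $a_k=\mathbb E|D_k|^2$. The vector on the left is the conditional expectation of $m^{-1}\sum_{j<m}D_{k+j}$ given $(X_k',Y_k)$. So (8) gives
$$a_k\le128R\eta+\frac{2m}\tau(a_k-a_{k+m}).$$
Equivalently,
$$a_{k+m}-128R\eta\le\Big(1-\frac\tau{2m}\Big)(a_k-128R\eta).$$
Iteration and monotonicity of $a_k$ prove (3). Taking $m=\lfloor k^{1/3}\rfloor$ and $n=\lfloor k/m\rfloor-1$ gives uniform convergence, with a polynomial rate when $\rho(r)=Cr^a$.

Finally, let $G$ be compact and put $\rho(r)=\sup\{\Delta_2(\mu):W_2(\mu,\mu P)\le r\}$. Compactness of $\mathcal P_2$ and continuity of $P$ give $\rho(0+)=0$. ∎

## 6. Counterexamples

**Example 1: (S) can fail for a chain that converges in one step.** On $[0,1]^2$ let $T(z,h)=(\xi,h)$, with $\xi$ uniform on $\{0,1\}$. These are the projections onto two parallel segments. Condition (F) holds with $\varepsilon=0$ and $\tau=1$. Every $\mu P$ is invariant, so (EB) holds with $\kappa=1$.

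Take $\pi=\frac12(\delta_{(0,0)}+\delta_{(1,0)})$ and $\mu=\frac12(\delta_{(0,0)}+\delta_{(1,1)})$. Their optimal coupling preserves the first coordinate, so $\Psi(\mu)=0$. But $\mu$ is not invariant. Hence (S) fails for every gauge.

**Example 2: the conjecture fails even if $\Psi$ vanishes only at a unique invariant measure.** Let $G=[0,\frac14]\cup[1,\frac54]$, and let $\chi(u)=e^{-1/u}$ with $\chi(0)=0$. With $\xi$ as above, set
$$T(u)=\xi+u-\chi(u),\qquad T(1+u)=\xi\qquad(0\le u\le\tfrac14).$$
Condition (F) holds with $\varepsilon=0$ and $\tau=1/2$. Within each interval this follows from $0\le T'\le1$. Across the intervals it follows from $|Tx-Ty|\le|x-y|/3$.

The offset $u$ never increases, and it is erased by any step taken from the second interval. So, for $\pi=\frac12(\delta_0+\delta_1)$,
$$W_p(\mu P^k,\pi)\le2^{-(k-1)/p}\,W_p(\mu,\pi)\qquad(k\ge1,\ p=1,2).$$
The function $\psi$ is continuous and positive off the diagonal. By compactness, $\Psi$ vanishes only at $\pi$.

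However, for $\mu=\frac12(\delta_u+\delta_1)$ we have $\Delta_2(\mu)=u/\sqrt2$ and $\Psi(\mu)=e^{-1/u}/\sqrt2$. Thus convergence is linear, but $\Psi$ is not subregular with any linear or Hölder gauge.

**Example 3: the threshold in Theorem B has the right order.** Let $G$ be the $n$-th roots of unity with $n\ge7$, and let $T$ rotate by one step. For any $\tau\le1$, (F) holds with $\varepsilon=40\tau/n^2$.

The average of $\mu,\mu P,\dots,\mu P^{n-1}$ is invariant, so (EB) holds with $\kappa=n/2$. Thus $\varepsilon=10\tau/\kappa^2$, yet the chain is periodic.

**Example 4: Theorems B and C fail in trees.** On a tripod, let $a_i$ and $b_i$ lie on leg $i$ at distances $10$ and $11$ from the centre. Let $G$ consist of these six points. Independently for each $i$, choose $\sigma(i)$ uniformly from the other two legs. Put $Ta_i=b_{\sigma(i)}$ and $Tb_i=a_{\sigma(i)}$.

For the pair $(a_i,b_i)$, distance is preserved and $\psi=2\cdot21^2+2-22^2-20^2=0$. Points on different legs land on the same leg with probability $1/4$. For such points,
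$$\mathbb E\,d^2(Tx,Ty)+\tfrac1{60}\mathbb E\psi\le\tfrac14+\tfrac34\cdot22^2+\tfrac4{60}\cdot22^2<20^2\le d^2(x,y).$$
So (F) holds with $\varepsilon=0$ and $\tau=1/60$.

The chain is simple random walk on a hexagon. Since $I-P$ is injective on the finite-dimensional space of signed measures of mass zero, (EB) holds. Condition (2) holds by compactness. But the chain has period two, so it does not converge from a point mass.
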